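\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ct}{\tilde c}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cI}{\mathcal I}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\FP}{\operatorname{FPdim}}
\newcommand{\TL}{\operatorname{TL}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\Large\bf Classification of rational vertex operator algebras\\[1mm]
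with effective central charges at most 1}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The simple, rational and $C_2$-cofinite vertex operator algebras of CFT type
with central charge $c<1$ and effective central charge $\ct\le1$ are listed
explicitly. Neither $c=\ct$, nor unitarity, nor self-duality is assumed. If
$\ct<1$, such an algebra is a Virasoro minimal model or an extension of one of
type $D$, $E_6$ or $E_8$. If $\ct=1$, it is a rank one lattice vertex algebra
with a shifted Virasoro vector, or one of Flohr's $W$-algebras of central charge
$1-6m$. Together with the recently settled case $c=\ct=1$, this completes the
classification in the range $\ct\le1$.
\end{abstract}

\section{Introduction}

The size of a rational vertex operator algebra is measured by its effective
central charge $\ct$. The central charge $c$ satisfies $c\le\ct$, but it can be
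lowered at will by tensoring with nonunitary minimal models. So the natural first
range for a classification is $\ct\le1$, with no condition on $c$. In this paper
we complete the classification in that range.

Dong and Zhang \cite{DZ} proved that a simple, rational and $C_2$-cofinite vertex
operator algebra of CFT type with $c=\ct<1$ is an extension of a minimal model
$L(c_{p,p'},0)$. They left open the list of extensions, and they suspected that
$c=\ct$ forces $|p-p'|=1$. The extensions for $|p-p'|=1$ were classified by Dong
and Lin \cite{DLi}, following work on conformal nets \cite{KL}. Some exceptional
nonunitary extensions were constructed in \cite{ADL}. The case $c=1$ was settled
recently, by Gannon and Rayhaun \cite{GR} when the nonvacuum irreducible modules
have positive weights, and by Xu \cite{X} for self-dual algebras with $c=\ct=1$
(see also \cite{CGG}). All of these classifications concern algebras with $c=\ct$.

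Our main result, Theorem \ref{main}, removes that condition. For $\ct<1$ we obtain
an ADE list for all $p,p'$, and we confirm the suspicion of \cite{DZ}. For
$c<\ct=1$ we prove that, apart from the shifted lattice algebras of \cite{DM2},
the only examples are
\[
W_m=\bigoplus_{r\ {\rm odd}}L\Big(1-6m,\frac{m(r^2-1)}4\Big)\quad(m\ge1),\qquad
\widetilde W_m=\bigoplus_{r\ge1}L\Big(1-6m,\frac{m(r^2-1)}4\Big)\quad(4\mid m).
\]
These were found in physics by Flohr \cite{F}, who argued from partition functions
that they complete the list of theories with $\ct=1$. Evans \cite{E} has recently
given a mathematical treatment of the first family. We claim no priority for the
existence or rationality of these algebras. We include a proof in Section 4
because we need every $m$, as well as some information on modules. What is new is
that there are no other examples.

The argument for $\ct=1$ starts from the Serre--Stark theorem, as in \cite{K},
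\cite{F} and \cite{GR}. Write $c=13-6t-6/t$. The main difficulty is that of
rational $t\ne1$, where the Virasoro algebra acts far from semisimply. We exclude
it by playing the positivity of composition multiplicities against the signs in
the Galois symmetry of the $S$-matrix. (For other uses of this symmetry see
\cite{G}, \cite{GR}.) For irrational $t$, a negative coefficient in a theta series
produces a degenerate Virasoro submodule of nonzero norm. A mirror equivalence
argument of the kind used in \cite{DNO}, \cite{CKM2} then produces $W_m$. As a
corollary, the Virasoro vector generates a simple subalgebra whenever the algebra
is self-dual and $\ct\le1$.

Two recent preprints enter the main theorem. We quote \cite{X} to name the algebras
with $c=1$, and we use one proposition of \cite{SY} to treat the algebras with
$\ct=1$ that are not self-dual.

\section{Rational vertex operator algebras}

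We say that $V$ {\em satisfies} (R) if it is a simple, rational and $C_2$-cofinite
vertex operator algebra of CFT type. We call $V$ {\em strongly rational} if it is
also self-dual, which is equivalent to $L(1)V_1=0$ \cite{L}. Let $M^i$ $(i\in I)$
be the irreducible modules, with $M^0=V$, and let $\lambda_i$ be their lowest
weights. The numbers $c,\lambda_i$ are rational, and $\ct=c-24\min_i\lambda_i$. The
characters $\chi_i=\ch M^i={\rm tr}_{M^i}q^{L(0)-c/24}$, $q=e^{2\pi i\tau}$, satisfy
$\chi_i(-1/\tau)=\sum_jS_{ij}\chi_j(\tau)$ (see \cite{Z}, \cite{DLM}). Hence
\begin{equation}\label{growth}
\chi_0(iy)=O(e^{\pi\ct/12y})\qquad(y\to0^+).
\end{equation}
We often use two standard facts. A nonzero intertwining operator $\cI$ among
irreducible modules has $\cI(v,z)w\ne0$ for all $v,w\ne0$
\cite[Proposition 11.9]{DL}. A vector $w$ of a $V$-module with $L(-1)w=0$ is the
image of $\one$ under a module map \cite{L}.

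Let $V$ be strongly rational. Its modules form a modular tensor category
\cite{H1}. The matrix $S$ is symmetric and unitary, the $S_{0j}$ are real and
nonzero, and the maps $M^i\mapsto S_{ij}/S_{0j}$ are the characters of the fusion
ring. For $j=0$ we get the categorical dimension. We denote by $o\in I$ the index
which gives the Frobenius--Perron dimension:
\[
S_{io}/S_{0o}=\FP M^i>0 .
\]
For each $\sigma\in{\rm Gal}(\bar\Q/\Q)$ there are a permutation $\hat\sigma$ of
$I$ and signs $\epsilon_\sigma(i)$ such that
\begin{equation}\label{galois}
\sigma(S_{ij})=\epsilon_\sigma(i)S_{\hat\sigma(i),j}
\end{equation}
(see \cite{CG}, \cite{DLN}). Each $\chi_i$ is invariant under a congruence subgroup
\cite{DLN}.

For a squarefree integer $d\ge1$, let $\mathcal P_d$ be the space of even functions
$u:\R\to\C$ which are supported on $\Z\varepsilon$ and have period $\ell$, for some
positive $\varepsilon,\ell\in\Q\sqrt d$. Put
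\[
\theta_u=\frac12\sum_{P\in\R}u(P)q^{P^2},\qquad
\hat u(P')=\lim_{T\to\infty}\frac1{2\sqrt2\,T}\sum_{|P|\le T}u(P)e^{4\pi iPP'} .
\]
Then $\hat u\in\mathcal P_d$, and $\hat u$ has period $1/(2\varepsilon)$. Poisson
summation gives $\theta_u(-1/\tau)=\sqrt{-i\tau}\,\theta_{\hat u}(\tau)$.

\begin{lem}\label{theta}
Let $V$ be strongly rational with $\ct\le1$. There are unique $u_i^d\in\mathcal P_d$,
almost all zero, such that $\eta\chi_i=\sum_d\theta_{u_i^d}$. They are integer
valued, $\hat u_i^d(0)\in\Q\sqrt{2d}$, and
\begin{equation}\label{fourier}
\hat u_i^d=\sum_jS_{ij}u_j^d .
\end{equation}
\end{lem}

\pf Since $\ct\le1$, each $\eta\chi_i$ is a modular form of weight $1/2$ on a
congruence subgroup, holomorphic at all cusps. By \cite{SS} it is a linear
combination of series $\sum_{n\in\Z}\psi(n)q^{an^2}$, with $\psi$ an even Dirichlet
character and $a\in\Q_{>0}$. This gives existence. For $0\ne P\in\Q\sqrt d$ the
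value $u_i^d(P)$ is the coefficient of $q^{P^2}$ in $\eta\chi_i$, and $u_i^d(0)$ is
then determined by periodicity. This gives uniqueness and integrality, and hence
the claim on $\hat u^d_i(0)$. Uniqueness implies (\ref{fourier}).
\epf

We next recall the Virasoro algebra (see \cite{FF}, \cite{IK}, \cite{W}). Let
$V(c,h)$ be the Verma module, $L(c,h)$ its irreducible quotient, and $\bar V(c,0)$
the universal Virasoro vertex operator algebra. Throughout the paper
\[
c=13-6t-6t^{-1}=1-24k,\qquad h_{r,s}=\tfrac14(r\sqrt t-s/\sqrt t)^2-k,\qquad
L_{r,s}=L(c,h_{r,s}).
\]
The module $V(c,h)$ is reducible if and only if $h=h_{r,s}$ for some $r,s\ge1$. A
module on which $L(0)$ is semisimple, with finite dimensional eigenspaces and
weights in $\lambda+\Z_{\ge0}$, is the direct sum of its block components.

If $t=p'/p$ with $p,p'$ coprime, then $c=c_{p,p'}=1-6(p-p')^2/pp'$. The only
nonzero proper quotients of the algebras $\bar V(c,0)$ are the minimal models
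$L(c_{p,p'},0)$, $p,p'\ge2$. These are strongly rational with effective central
charge $1-6/pp'$. Their irreducible modules are the $L_{r,s}=L_{p-r,p'-s}$ with
$0<r<p$, $0<s<p'$. As $y\to0^+$ we have, for some $C>0$,
\begin{equation}\label{virgrowth}
\ch\bar V(c,0)(iy)\sim2\pi y^{3/2}e^{\pi/12y},\qquad
\ch L(c_{p,p'},0)(iy)\sim Ce^{\pi(1-6/pp')/12y}.
\end{equation}

Suppose instead that $c<1$ is rational and $t$ is irrational. Then
$k(k+1)=(t-t^{-1})^2/16$ is not a rational square, and $h_{r,s}$ is rational only
for $r=\pm s$. The only nontrivial blocks with rational weights are
$\{h_{r,r},h_{r,-r}\}$, $r\ge1$. The maximal submodule of $V(c,h_{r,r})$ is the
irreducible module $V(c,h_{r,-r})$, and
\begin{equation}\label{charL}
\eta\,\ch L_{r,r}=q^{kr^2}-q^{(k+1)r^2}.
\end{equation}

Let $\cC$ be the category of $L(c,0)$-modules if $L(c,0)$ is a minimal model, and
the category of finite direct sums of the $L_{r,s}$ $(r,s\ge1)$ if $t$ is
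irrational. Let $\cX$ and $\cY$ be the subcategories spanned by the $X_r=L_{r,1}$
and by the $Y_s=L_{1,s}$. A superscript $0$ indicates the part spanned by the
objects of odd index. We write $\TL(\zeta)$ for the semisimple braided
Temperley--Lieb category with Kauffman parameter $\zeta$. Its reverse is
$\TL(\zeta^{-1})$, and $\TL(\zeta)^0$ depends only on $\zeta^4$. The integrable
$\widehat{sl}_2$-modules of level $l$ form the braided category
$\TL(e^{\pi i/2(l+2)})$.

\begin{prop}\label{vir}
(i) $\cC$ is a rigid braided tensor category with $L_{r,s}=X_r\boxtimes Y_s$. The
monodromy of $X_r$ and $Y_s$ is $(-1)^{(r-1)(s-1)}$. Moreover
$\cX\simeq\TL(e^{\pi it/2})$ and $\cY\simeq\TL(e^{\pi i/2t})$.

(ii) If $t$ is irrational, the image of an intertwining operator defined on
$Z,Z'\in\cC$ is a quotient of $Z\boxtimes Z'$.

(iii) Let $t$ be irrational and $r,s$ odd. If a nonzero intertwining operator
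maps $L_{r,s}$ times a highest weight module of weight $P^2-k$ onto a module of
lowest weight $P'^2-k$, then $P'\in\pm P+\Z\sqrt t+\Z/\sqrt t$.
\end{prop}

For the tensor structure and the $sl_2$ fusion rules in (i) see \cite{W},
\cite{H1}, \cite{CJORY}. A braided category with these fusion rules is
Temperley--Lieb \cite{FK}. Its parameter is read off from the eigenvalues
$\zeta=e^{\pi i(h_{3,1}-2h_{2,1})}$ and $-\zeta^{-3}=e^{-2\pi ih_{2,1}}$ of the
braiding on $X_2\boxtimes X_2$. Part (ii) holds because the image is
$C_1$-cofinite \cite{M3}, hence lies in $\cC$ \cite{CJORY}. Part (iii) is the
Feigin--Fuchs fusion rule (see \cite{FZ}).

Finally, we identify extensions of a vertex operator algebra with commutative
algebras of trivial twist in its tensor category of modules, or in the direct
limit completion. If the twist has order two, the extension is $\frac12\Z$-graded
(see \cite{HKL}, \cite{CKM1}, \cite{CMY}).

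\section{Vertex operator algebras with $\ct<1$}

We denote by $U$ the subalgebra of $V$ generated by $\omega$. The first lemma is a
form of the growth argument of \cite{DZ}.

\begin{lem}\label{minimal}
Let $V$ satisfy {\rm(R)}. Then $\ct<1$ if and only if $U$ is a minimal model
$L(c_{p,p'},0)$. In this case $\ct=1-6/pp'$.
\end{lem}

\pf We have $\ch U(iy)\le\chi_0(iy)$. By (\ref{growth}) and (\ref{virgrowth}),
$U=\bar V(c,0)$ implies $\ct\ge1$, and $U=L(c_{p,p'},0)$ implies
$\ct\ge1-6/pp'$. In the second case every $M^i$ is a $U$-module, so
$\ct\le1-6/pp'$.
\epf

As $p$ and $p'$ are coprime, we may name them so that $p$ is odd.

\begin{thm}\label{less}
The vertex operator algebras satisfying {\rm(R)} with $\ct<1$ are the following,
where $p,p'\ge2$ are coprime, $p$ is odd and $c=c_{p,p'}$:
\[
\begin{array}{lll}
(A)&L_{1,1},&\mbox{any }p';\\
(D)&L_{1,1}\oplus L_{1,p'-1},&p'\equiv2\pmod4,\ p'\ge6;\\
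(E_6)&L_{1,1}\oplus L_{1,7},&p'=12;\\
(E_8)&L_{1,1}\oplus L_{1,11}\oplus L_{1,19}\oplus L_{1,29},&p'=30.
\end{array}
\]
Each of these modules carries exactly one such structure up to isomorphism.
\end{thm}

\pf By Lemma \ref{minimal} we must find the simple extensions $V$ of CFT type of
$L(c_{p,p'},0)$. Each simple object of $\cC$ has a unique label $(r,s)$ with $r$
odd, so $\cC=\cX^0\boxtimes\cY$ as a braided category. If $r$ is odd and $s$ is
even, then $4pp'h_{r,s}=(rp'-sp)^2-(p-p')^2$ is odd. So only odd $s$ occur in $V$.

Since $\gcd(p,4p')=1$, there is a field automorphism of $\C$ sending
$e^{2\pi ip'/p}$ to $e^{2\pi i/p}$ and $e^{2\pi ip/4p'}$ to $e^{2\pi i/4p'}$. By
Proposition \ref{vir} it induces a semilinear braided equivalence
\[
\cC\longrightarrow\cC(sl_2,p-2)^0\boxtimes\cC(sl_2,p'-2),
\]
where $\cC(sl_2,l)$ is the category of integrable modules of level $l$. This
equivalence matches the twists of the objects with $r,s$ odd. The image of $V$ is
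a connected commutative algebra with trivial twist and positive dimension. Its
pairing $V\boxtimes V\to V\to\one$ is nondegenerate because $V$ is simple. Hence it
is a rigid algebra in the sense of \cite{KO}, its category of modules is
semisimple, and $V$ is \'etale.

By \cite[Section 6]{KO}, the nontrivial rigid algebras with trivial twist in
$\cC(sl_2,l)$ have highest weights $\{0,l\}$ for $4\mid l$, $l>0$, or $\{0,6\}$ for
$l=10$, or $\{0,10,18,28\}$ for $l=28$. Each of them exists and is unique. As
$p-2$ is odd, $V\cap\cX^0=\one$.

Put $A=V\cap\cY$. By \cite[Theorem 3.6]{DNO}, $V$ is the canonical algebra over
$A$ attached to a braid-reversed equivalence between a fusion subcategory
$\mathcal E\subset\cX^0$ and a fusion subcategory of the local $A$-modules in $\cY$.
Monodromies have order dividing $p$ in $\cX^0$. They have order dividing $4p'$ in
$\cY$, and so also among local $A$-modules. Hence $\mathcal E$ is symmetric. If
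$\mathcal E$ were nontrivial it would contain $X_3$, whose monodromy with itself has
the eigenvalue $e^{-8\pi ip'/p}\ne1$. So $\mathcal E$ is trivial and $V=A$. This gives
the list and the uniqueness.

Conversely, the algebras of \cite{KO} give simple extensions of $L(c_{p,p'},0)$.
Their nonvacuum summands have lowest weights $(p-2)(p'-2)/4$ in type $D$, $p-3$ in
type $E_6$, and $p-5$, $3p-9$, $7p-14$ in type $E_8$. These are positive integers,
so the extensions are of CFT type. They are $C_2$-cofinite by \cite{ABD}, and they
are rational because their categories of local modules are semisimple.
\epf

Comparing $\ct=1-6/pp'$ with $c_{p,p'}$ answers the question raised in \cite{DZ}.

\begin{coro}
If $V$ satisfies {\rm(R)} and extends $L(c_{p,p'},0)$, then $c=\ct$ if and only if
$|p-p'|=1$.
\end{coro}

\section{The vertex operator algebras $W_m$}

In this section $m$ is a positive integer and $t+t^{-1}=m+2$. Then $t$ is
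irrational, $k=m/4$, $c=1-6m$ and $h_{r,r}=k(r^2-1)$.

We glue $\cX$ to $\cY$ as in \cite{FZ}, \cite{CKM2}, using a lattice to correct the
braiding. Let $\Lambda=\bigoplus_{a=1}^4\Z\alpha_a$ with
$(\alpha_a,\alpha_b)=10\delta_{ab}$. Choose $1\le j\le4$ with $j\equiv1-m\pmod4$,
and put
\[
\gamma_1=\alpha_1/2,\qquad\gamma_2=(\alpha_1+\dots+\alpha_j)/2,\qquad
\gamma=\gamma_2-\gamma_1 .
\]
The $L(c,0)\otimes V_\Lambda$-modules $X_2\otimes V_{\gamma_1+\Lambda}$ and
$Y_2\otimes V_{\gamma_2+\Lambda}$ have trivial mutual monodromy. They generate
$\TL(ie^{\pi it/2})$ and $\TL(i^je^{\pi i/2t})$. The product of the two parameters
is $i^{m+3+j}=1$, so these categories are braid-reversed equivalent. The canonical
algebra \cite{CKM2} is a simple $\Z_2$-graded vertex algebra
\[
\widehat W=(W\otimes V_\Lambda)\oplus(J\otimes V_{\gamma+\Lambda}),\qquad
W=\bigoplus_{r\ {\rm odd}}L_{r,r},\qquad J=\bigoplus_{r\ {\rm even}}L_{r,r}.
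\]
Every component of its product which is allowed by the $sl_2$ fusion rules is
nonzero.

Thus $W_m=W$ is a simple vertex operator algebra of CFT type. It has no vectors of
weight $1$, so it is self-dual. The module $J$ is irreducible, and the product of
$\widehat W$ gives a nonzero intertwining operator $\cI$ of type $\binom W{J\,J}$.
If $4\mid m$, then $\gamma=0$ and $\widetilde W_m=W\oplus J$ is a simple vertex
operator algebra. For even $m$ the algebra $\widehat W$ is $\Z$-graded of CFT type.
For odd $m$ it becomes so when $\frac1{10}\alpha_2(-2)\one$ is added to its Virasoro
vector.

Let $v^r$ be a highest weight vector of $L_{r,r}$, and put $\psi=v^2$, $v=v^3$.
The vector $\psi$ has weight $3k$ and is annihilated by
\begin{align*}
\Delta={}&L(-1)^4-2(m+2)L(-2)L(-1)^2+m(m+4)L(-2)^2\\
&-2(m-1)L(-3)L(-1)-3mL(-4),
\end{align*}
as one checks by applying $L(1)$ and $L(2)$ in the Verma module. Let $\cI'$ be a
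Virasoro intertwining operator of type $\binom{M_2}{L_{2,2}\,M_1}$ and $w\in M_1$ a
highest weight vector of weight $h$. Let $\phi$ be a linear form on $M_2$ with
$\phi\circ L(-n)=\nu\delta_{n,2}\phi$ for all $n\ge1$. The iterate formula gives
\begin{equation}\label{ward}
\phi(\cI'(L(-n)b,z)w)=(D_n+\nu\delta_{n,2})\,\phi(\cI'(b,z)w),\qquad
D_n=(-z)^{-n}\big((n-1)h-z\partial_z\big).
\end{equation}
Substituting $D_n$ for $L(-n)$ in $\Delta$ gives an operator which sends $z^a$ to
$I_h(a)z^{a-4}$, where
\begin{equation}\label{indicial}
I_h(a)=\big[(a+2k)^2-m(h+k)\big]\big[(a+2k-1)^2-(m+4)(h+k)\big].
\end{equation}

\begin{lem}\label{c2}
$W$ is $C_2$-cofinite and is strongly generated by $\omega$ and $v$.
\end{lem}

\pf For $r\ge4$, the vector $v_{-1-m(r-3)}v^{r-2}$ is a nonzero multiple of $v^r$
modulo the $L_{s,s}$ with $s<r$. The subspaces $C_2(W)$ and $C_2(J)$ are stable
under the $L(-n)$, $n\ge1$. By induction
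\[
W=C_2(W)+L_{1,1}+L_{3,3},\qquad J=C_2(J)+L_{2,2}.
\]
This proves the second claim. The singular vector defining $L_{r,r}$ is monic in
$L(-1)$, and $V_\Lambda$, $V_{\gamma+\Lambda}$ are $C_2$-cofinite. So the commutative
algebra $R=\widehat W/C_2(\widehat W)$ is a finitely generated module over
$\C[\omega]$, where $\omega$ is the Virasoro vector of $W$.

Suppose that $\omega$ is not nilpotent in $R$. Then there is a homomorphism
$\phi:R\to\C$ with $\nu=\phi(\omega)\ne0$. It vanishes on the vectors of positive
weight in $V_\Lambda$, since these are nilpotent in $R$. Put
$f(z)=\phi(\cI(\psi,z)\psi)$. Up to a nonzero constant,
\[
z^{-(\gamma,\gamma)}f(z)=\phi\big(Y(\psi\otimes e^\gamma,z)\,\psi\otimes e^{-\gamma}\big),
\]
and the right side is a polynomial in $z^{-1}$. So $f$ is a finite sum of powers of
$z$. It is nonzero, because the coefficient of $z^{-6k}$ in $\cI(\psi,z)\psi$ is a
nonzero multiple of $\one$. By (\ref{ward}), the relation $\Delta\psi=0$ reads
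$m(m+4)\nu^2f+Df=0$, where $D$ strictly lowers the powers of $z$. The highest term
of $f$ gives a contradiction.

Hence $\widehat W$ is $C_2$-cofinite. The fixed points of an involution of a simple
$C_2$-cofinite vertex operator algebra of CFT type are $C_2$-cofinite (\cite{M2};
see also \cite[Corollary 7.1]{R}). So $W\otimes V_\Lambda$, and therefore $W$, is
$C_2$-cofinite.
\epf

It follows that the finitely generated $W$-modules form a finite abelian braided
tensor category $\Rep W$ \cite{H2}, and that their weights are rational \cite{M1}.
The odd part of $\widehat W$ is a simple current for the even part \cite{Mc}, so
$J\boxtimes J\cong W$.

\begin{lem}\label{weights}
If $L(c,h)$ is a composition factor of an irreducible $W$-module $M$, then $h+k$
equals $n^2/4m$ or $n^2/4(m+4)$ for some $n\in\Z$.
\end{lem}

\pf This is clear for $h=h_{r,\pm r}$. Otherwise $h$ is alone in its block, so $M$
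contains a highest weight vector $w$ of weight $h$. Restrict the canonical
intertwining operator $\cI'$ of type $\binom{J\boxtimes M}{J\ M}$ to $L_{2,2}$ and
the Virasoro module generated by $w$. Its image is nonzero. Let $\phi\ne0$ be a
linear form supported on the lowest weight space of this image. Then
$\phi(\cI'(\psi,z)w)=Cz^a$. Here $C\ne0$, since all other matrix coefficients
against $\phi$ are determined by this one. By (\ref{ward}), $I_h(a)=0$.

The monodromy of $J$ and $M$ is the scalar $e^{2\pi ia}$, and its square is $1$
because $J\boxtimes J\cong W$. So $a\in\frac12\Z$, and (\ref{indicial}) gives the
result.
\epf

\begin{lem}\label{noone}
No irreducible $W$-module has lowest weight $1$.
\end{lem}

\pf Suppose that $N$ is such a module, and take $w\in N_1$, $w'\in N_1^*$ with
$\langle w',w\rangle=1$. Put
\[
G(z)=\langle w',Y_N(\cI(\psi,z-1)\psi,1)w\rangle,\qquad g(z)=(z-1)^{6k}G(z).
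\]
The relation $\Delta\psi=0$ gives the usual BPZ equation for $G$. It is a Fuchsian
equation of order four with singular points $0,1,\infty$, and it depends only on
$m$. Its indicial polynomial at $0$ is
\[
I_1(a)=(a^2+ma-m)(a+m+1)(a-3),
\]
whose only rational roots are $-m-1$ and $3$.

The function $g$ is holomorphic at $1$, and $g(1)\ne0$. The intertwining operators
of type $\binom W{J\,J}$ form a line, so $\cI$ is proportional to its skew
transpose. This gives $g(z)=g(1/z)$. By associativity, $G$ continues along $(0,1)$
to a product $\langle w',\cI_1(\psi,1)\cI_2(\psi,z)w\rangle$ whose intermediate
module $J\boxtimes N$ is irreducible with rational weights. So near $0$ the
function $G$ is $z^a$ times a power series with nonzero constant term, where
$a\in\{-m-1,3\}$. It follows that $g$ is a Laurent polynomial.

A second solution comes from free fields. Give the rank one Heisenberg vertex
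algebra the Virasoro vector $\frac12b(-1)^2\one+\beta b(-2)\one$, where
$\beta^2=m/2$. The central charge is $c$, and the vector $e^{-\beta}$ of the Fock
module of charge $-\beta$ generates $L_{2,2}$ \cite{FF}, \cite{IK}. The vector
$b(-1)e^{2\beta}$ and the linear form dual to $b(-1)\one$ are singular of weight
$1$. The matrix coefficient between them of two vertex operators $e^{-\beta}$,
placed at $z$ and $1$, therefore solves the same equation. It equals
$(z-1)^{-6k}g^*(z)$, where
\[
g^*(z)=z^{-m}(z-1)^{2m}\Big(1-\frac m2(z+2+z^{-1})\Big).
\]
Choose $\kappa$ so that $g-\kappa g^*$ has no term $z^{-m-1}$. If this Laurent
polynomial were nonzero, its lowest exponent would be $3$. That is impossible, as
it is invariant under $z\mapsto1/z$. So $g=\kappa g^*$, contrary to
$g(1)\ne0=g^*(1)$.
\epf

\begin{prop}\label{wm}
$W_m$ and, for $4\mid m$, $\widetilde W_m$ are strongly rational with $\ct=1$.
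\end{prop}

\pf We first show that every exact sequence $0\to N\to E\to W\to0$ in $\Rep W$ with
$N$ irreducible splits. If $N_1=0$, then $E_1=0$. A lift of $\one$ to $E_0$ is then
killed by $L(-1)$ and gives a splitting. So let $N_1\ne0$. Then $N\not\cong W$. The
nilpotent part of $L(0)$ on $E$ factors through a module map $W\to N$, so it is
zero.

Write $E=E'\oplus E''$, where $E'$ is the sum of the block components
$\{h_{r,r},h_{r,-r}\}$ with $r$ odd and $E''$ is the sum of the others. The weights
$h_{r,\pm r}$ with $r$ odd are exactly the rational numbers $P^2-k$ with
$P\in\sqrt k+\Z\sqrt t+\Z/\sqrt t$. Filtering by highest weight modules and using
Proposition \ref{vir}(iii), we see that $E'$ and $E''$ are $W$-submodules. If
$N\subset E''$, then $E'$ gives the splitting.

If $N\subset E'$, the lowest weight of $N$ is $0$ or $1$, and by Lemma \ref{noone}
it is $0$. The Zhu algebra of $W$ is generated by the central element $[\omega]$
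and by $[v]$, so it is commutative. Its simple modules $N_0$ and $\C\one$ are not
isomorphic. Hence $E_0=N_0\oplus\C w$ as a module over the Zhu algebra. The
submodule generated by $w$ does not contain $N$, so it gives the splitting.

Thus $W$ is projective. For an irreducible module $M$ with contragredient $M'$,
the surjection $M'\boxtimes M\to W$ splits. The length of $M^{\boxtimes n}$ grows at
most exponentially, so $\dim\End(M^{\boxtimes n})<n!$ for large $n$. By
\cite[Theorem 1.1]{EP} these two properties imply that $M$ has a dual $M^*$. Then
$\Hom(M,-)=\Hom(W,M^*\boxtimes-)$ is exact. So $\Rep W$ is semisimple, and $W$ is
rational. So is its simple current extension $\widetilde W_m$. For both algebras,
Lemma \ref{weights} gives $\ct\le1$ and Lemma \ref{minimal} gives $\ct\ge1$.
\epf

\begin{lem}\label{onlyJ}
An irreducible $W$-module $M$ of lowest weight greater than $1$ is isomorphic to $J$.
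\end{lem}

\pf Apply Lemma \ref{theta} to $W$. By Lemma \ref{weights} only two values of $d$
occur. The corresponding functions are supported on $\frac1{2\sqrt m}\Z$ and on
$\frac1{2\sqrt{m+4}}\Z$, so their transforms have periods $2\sqrt k$ and
$2\sqrt{k+1}$. By (\ref{fourier}), the functions themselves have these periods.

All exponents in $\eta\,\ch M$ exceed $k+1$. So the two even functions attached to
$M$ are supported on $2\sqrt k\,\Z$ and on $2\sqrt{k+1}\,\Z$, and are constant
there. The two constants add up to zero because $\eta\,\ch M$ has no constant term.
By (\ref{charL}), $\ch M$ is a multiple of $\ch J$.

Hence $M$ is a direct sum of modules $L_{r,r}$ with $r$ even. By Proposition
\ref{vir}(ii) and the rationality of weights, $J\boxtimes M$ is a sum of modules
$L_{r,r}$ with $r$ odd. Its character is not a multiple of $\ch J$, so by what we
have just proved its lowest weight is at most $1$. As $h_{3,3}=2m$, it contains
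$L_{1,1}$. Therefore $J\boxtimes M\cong W$ and $M\cong J$.
\epf

\section{Vertex operator algebras with $\ct=1$}

For integers $0\le j<n$, let $V_{n,j}$ be the lattice vertex algebra $V_{\Z\alpha}$,
$(\alpha,\alpha)=2n$, with Virasoro vector
$\frac1{4n}\alpha(-1)^2\one+\frac j{2n}\alpha(-2)\one$. It satisfies (R), with
$c=1-6j^2/n$ and $\ct=1$ \cite{DM2}.

\begin{lem}\label{lattice}
If $V$ satisfies {\rm(R)}, $\ct=1$ and $V_1\ne0$, then $V\cong V_{n,j}$ for some $n,j$.
\end{lem}

\pf The symmetric form $(x,y)\mapsto x_1y$ on $V_1$ is nonzero. If $V$ is self-dual,
it is even nondegenerate. If not, then $L(1)V_1\ne0$, while by
\cite[Proposition 3.2]{SY} there is $x\in V_1$ with $2x_1y=L(1)y$ for all $y\in V_1$.

Choose $b\in V_1$ with $b_1b=\one$, and write $L(1)b=-2\beta\one$. Then $b$ generates
a Heisenberg vertex algebra $M(1)$. The vector
$\omega'=\omega-\frac12b_{-1}^2\one-\beta b_{-2}\one$ commutes with $M(1)$, and it is
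zero or a Virasoro vector. In the second case $V$ contains
$M(1)\otimes\langle\omega'\rangle$. By (\ref{virgrowth}) the character of this
subalgebra grows faster than $e^{\pi/12y}$, contrary to (\ref{growth}). So
$\omega'=0$.

Let $V^\mu$ be the generalized eigenspaces of $b_0$. As $V$ is simple, the
eigenvalues form a group $L$, and each $V^\mu$ is an irreducible $V^0$-module. The
vectors of $V^\mu$ killed by all $b_n$, $n>0$, have weight $\mu^2/2-\beta\mu$. Hence
$V^0=M(1)$, each $V^\mu$ is a Fock module, and $\mu^2/2\pm\beta\mu$ are positive
integers for $0\ne\mu\in L$. Also $L\ne0$, since $M(1)$ is not rational. So
$L=\Z\alpha$ with $\alpha^2$ a positive integer, and skew symmetry on $V^\alpha$ shows
that $\alpha^2=2n$ is even. Thus $V\cong V_{\Z\alpha}$ as a vertex algebra \cite{LX}.
Finally $j=\beta\alpha$ is an integer with $|j|<n$, and we choose the sign of
$\alpha$ so that $j\ge0$.
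\epf

If $V_1=0$, then $V$ is strongly rational. The next lemma is the key step.

\begin{lem}\label{key}
If $V$ is strongly rational and $c<\ct=1$, then $t$ is irrational.
\end{lem}

\pf Suppose that $t=p'/p$ with $p'>p\ge1$ coprime. By Lemma \ref{minimal},
$U=\bar V(c,0)$. Let $d_0$ be the squarefree part of $pp'$. In the notation of Lemma
\ref{theta}, put
\[
u_i(n)=u_i^{d_0}\Big(\frac n{2\sqrt{pp'}}\Big),\qquad\rho_i^d=\hat u_i^d(0),\qquad
h(n)=\frac{n^2}{4pp'}-k .
\]
Thus $\rho_i^d$ is a positive multiple of the mean of $u_i^d$.

\medskip\noindent{\em Step 1: positivity.} We claim that for every $i$:
\begin{enumerate}
\item[(a)] $u_i^d\ge0$ for $d\ne d_0$;
\item[(b)] $\rho_i^{d_0}\ge0$, and if $\rho_i^{d_0}=0$ then $u_i$ is supported on
$2pp'\Z$;
\item[(c)] if $u_i^d=0$ for all $d\ne d_0$, then $\rho_i^{d_0}>0$;
\item[(d)] $u_i(p'-p)\ge0$, and $u_0(p'-p)=1$.
\end{enumerate}
The coefficients of $\eta\chi_i$ express $\chi_i$ in terms of Verma characters. A
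weight which is not of the form $h(n)$, $n\in\Z$, is alone in its block, so the
corresponding coefficient is a multiplicity. This proves (a), and shows that
$u_i(n)\ge0$ for $n\notin\Z$.

The remaining blocks partition $\Z$ into finitely many sets $B$ of three kinds
(see \cite{FF}, \cite{IK}):
\begin{enumerate}
\item[(1)] $B=\{\pm n\}+2pp'\Z$, where $p$ or $p'$ divides $n$ and $0\notin B$;
\item[(2)] $B=\{\pm rp'\pm sp\}+2pp'\Z$, where $0<r<p$ and $0<s<p'$;
\item[(3)] $B=2pp'\Z$.
\end{enumerate}
Let $n_0<n_1<\cdots$ be the nonnegative elements of $B$. The multiplicity of
$L(c,h(n_b))$ in $V(c,h(n_a))$ is $1$ if $a\le b$ and $0$ otherwise, except that in
case (2) it is $0$ for $(a,b)=(2l-1,2l)$. Let $e_l\ge0$ be the multiplicity of
$L(c,h(n_l))$ in $M^i$. The positive integer $p'-p$ is the element $n_0$ of its
block, and $h(p'-p)=0$. This gives (d).

We use an elementary fact. Let $(b_j)_{j\in\Z}$ be periodic, and suppose that
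$s_l=\sum_{-l<j\le l}b_j\ge0$ for all $l\ge1$. Then the mean of $b$ is nonnegative.
If it is zero, then all $s_l$ vanish, because $s_l+s_{N-l}=0$ for any period $N>l$.

In case (1), take $b_j=b_{1-j}=u_i(n_{j-1})$ for $j\ge1$. These are the values of
$u_i$ along $B$, so $b$ is periodic, and $s_l=2e_{l-1}$. Hence the mean of $u_i$ on
$B$ is nonnegative, and it is zero only if $u_i$ vanishes on $B$.

In case (2), let $b_j$ be the sum of the values of $u_i$ at the two elements of $B$
nearest to $jpp'$. These are $\pm n_0$ for $j=0$, and $n_{2j-1},n_{2j}$ for $j\ge1$.
Then $b$ is even and periodic, and $s_l=e_{2l-1}+e_{2l}$. So the mean is
nonnegative. If it is zero, the only possible composition factor of this block
component of $M^i$ is $L(c,h(n_0))$. This is a module for the minimal model, so it
is annihilated by the nonzero maximal ideal of $U$. No nonzero vector of $M^i$ is
annihilated by the vertex operator of a nonzero vector of $V$. So the block
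component is zero, and again $u_i$ vanishes on $B$.

In case (3) we have
\[
2e_l=\sum_{d\ne d_0}u_i^d(0)+\sum_{|j|\le l}u_i(2pp'j),
\]
so the mean is nonnegative here too. This proves (b). Under the hypothesis of (c),
a zero mean gives $e_l+e_{N-1-l}=0$ for any period $N>l$, and so all $e_l$ vanish.
Then $\rho_i^{d_0}=0$ would force $M^i=0$. This proves (c).

\medskip\noindent{\em Step 2: the module $M^o$.} By (\ref{fourier}) and the
unitarity of $S$,
\begin{equation}\label{uo}
u_o^d(0)=S_{0o}\sum_i\rho_i^d\,\FP M^i .
\end{equation}
All $\rho_i^d$ are nonnegative, and $\rho_0^{d_0}>0$ by (b) and (d). The sum
$\frac12\sum_du_o^d(0)$ is the constant term of $\eta\chi_o$. As no weight is smaller
than $-k$, this term is $\dim M^o_{-k}\ge0$. Hence $S_{0o}>0$ and $\lambda_o=-k$.

We claim that $\rho_o^{d_0}>0$. If not, then by (b) the function $u_o^{d_0}$ is
supported on $\sqrt{pp'}\,\Z$, so its transform has period $1/(2\sqrt{pp'})$. Using
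(\ref{fourier}) and (d), we get the contradiction
\[
0=\hat u_o^{d_0}(0)=\hat u_o^{d_0}\Big(\frac{p'-p}{2\sqrt{pp'}}\Big)
=\sum_jS_{oj}u_j(p'-p)\ge S_{o0}>0 .
\]

\medskip\noindent{\em Step 3: Galois signs.} The $u_j^d(0)$ are integers, so
(\ref{galois}) and (\ref{fourier}) give
$\sigma(\rho_i^d)=\epsilon_\sigma(i)\rho^d_{\hat\sigma(i)}$. All $\rho^d_j$ are
nonnegative rational multiples of $\sqrt{2d}$. Therefore
\begin{equation}\label{sign}
\rho_i^d>0\quad\Longrightarrow\quad
\epsilon_\sigma(i)=\sigma(\sqrt{2d})/\sqrt{2d}\ \mbox{ for all }\sigma .
\end{equation}
Suppose that $u_i^d\ne0$ for some $i$ and some $d\ne d_0$. Then $\rho_i^d>0$ by (a),
so $u_o^d(0)>0$ by (\ref{uo}), and so $\rho_o^d>0$ by (a). Now (\ref{sign}) applies
to $o$ with both $d$ and $d_0$. This is impossible, as $\sqrt{d/d_0}$ is irrational.

So only $d_0$ occurs. By (c) and (\ref{sign}), $\epsilon_\sigma(i)$ does not depend
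on $i$. Consequently
\[
\sigma(\FP M^i)=S_{\hat\sigma(i),o}/S_{\hat\sigma(0),o}>0
\]
for all $i$ and $\sigma$. The fusion ring has only one positive character, so
$\sigma\circ\FP=\FP$. Thus all Frobenius--Perron dimensions are integers.

\medskip\noindent{\em Step 4: the contradiction.} By \cite[Proposition 8.24]{ENO}
the category of $V$-modules is now pseudo-unitary, so $|S_{i0}/S_{00}|=\FP M^i$ for
all $i$. The columns $0$ and $o$ of $S$ are unit vectors, whence $|S_{00}|=S_{0o}$
and $\FP M^o=1$. The column $o$ is real, so $M^o$ is self-dual. Therefore
$M^o\boxtimes M^o\cong V$, and the twist $e^{2\pi i\lambda_o}$ is a fourth root of
unity. This says that $4k=(p'-p)^2/pp'$ is an integer. But $pp'>1$ is coprime to
$p'-p$.
\epf

\begin{lem}\label{degenerate}
Let $V$ satisfy {\rm(R)}, with $c<\ct=1$ and $V_1=0$. Then for some $r\ge2$ there is
a Virasoro submodule $L_{r,r}\subset V$ on which the invariant bilinear form is
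nonzero.
\end{lem}

\pf By Lemma \ref{key}, $t$ is irrational. Since $V_1=0$, we have
$\eta\chi_0=q^k-q^{k+1}+\cdots$. By the periodicity in Lemma \ref{theta}, the
coefficient of $q^{(k+1)r^2}$ is $-1$ for some $r\ge2$.

Let $B$ be the block component of $V$ for the weights $h=h_{r,r}$ and
$h'=h_{r,-r}$. The form is nondegenerate on $B$. Let $e=\dim B_h$ and $e'$ be the
multiplicities of $L_{r,r}$ and $V(c,h')$ in $B$. By (\ref{charL}), $e'-e=-1$.

The submodule $B^1$ generated by $B_h$ is isomorphic to
$L_{r,r}^{\oplus(e-f)}\oplus V(c,h)^{\oplus f}$ for some $f$. Its submodule
$B^2=V(c,h')^{\oplus f}$ is orthogonal to $B^1$. So $B/B^1$ maps onto the
contragredient of $B^2$, and $2f\le e'<e$. The highest weight vectors of
$L_{r,r}^{\oplus(e-f)}$ thus span a subspace of $B_h$ of dimension greater than
$e/2$. Such a subspace contains a vector of nonzero norm.
\epf

\begin{prop}\label{flohr}
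Let $V$ satisfy {\rm(R)}, with $c<\ct=1$ and $V_1=0$. Then $c=1-6m$ for a positive
integer $m$. Either $V\cong W_m$, or $4\mid m$ and $V\cong\widetilde W_m$.
\end{prop}

\pf Let $A$ be the sum of all Virasoro submodules of $V$ which belong to $\cC$. By
Proposition \ref{vir}(ii) it is a subalgebra. It contains $L_{1,1}$ once. As its
weights are integers, it contains no $L_{a,b}$ with $a\ne b$.

The free module functor $F=A\boxtimes-$ is monoidal, and
$\Hom_A(FZ,FZ')=\Hom(Z\boxtimes Z',A)$ because all objects of $\cC$ are self-dual.
So $F$ is fully faithful on $\cX$ and on $\cY$, and
\begin{equation}\label{hom}
\Hom_A(FX_a,FY_b)=\Hom(L_{a,b},A)=\Hom_A(FY_b,FX_a).
\end{equation}
The embedding in Lemma \ref{degenerate} gives maps $FX_r\to FY_r\to FX_r$. Their
composite is a scalar. Up to a nonzero factor, it is the ratio of the pairing
$L_{r,r}\boxtimes L_{r,r}\to A\to L_{1,1}$ to the evaluation map. So it is nonzero,
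and $FX_r\cong FY_r$.

Take tensor powers of this isomorphism. Every $X_a$ with $a$ odd occurs in a power
of $X_r$, and (\ref{hom}) vanishes for $a\ne b$. Hence $FX_a\cong FY_a$ for all odd
$a$, and each such $L_{a,a}$ occurs exactly once in $A$. Comparing the dimensions of
$FX_3$ and $FY_3$ gives
\[
1+2\cos2\pi t=1+2\cos(2\pi/t).
\]
So one of $t\pm t^{-1}$ is an integer. As $t+t^{-1}$ is rational and $t$ is not,
$t-t^{-1}$ is irrational. Thus $m=t+t^{-1}-2=4k$ is a positive integer.

We show next that the subalgebra $A^0=\bigoplus_{a\ {\rm odd}}L_{a,a}$ is isomorphic
to $W_m$. The free $A^0$-modules on objects of $\cX^0\boxtimes\cY^0$ form a module
category $\mathcal M$ over $\cX^0\boxtimes\cY^0$. The algebra $A^0$ is the internal
endomorphism algebra of the object $A^0\in\mathcal M$. By the above, acting on this
object gives equivalences $\cX^0\to\mathcal M\leftarrow\cY^0$. So the pair
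$(\mathcal M,A^0)$ is $(\cX^0,\one)$, with $\cY^0$ acting through a tensor
equivalence onto the monoidal opposite of $\cX^0$. The same holds for $W_m$, whose
invariant form is nondegenerate.

It therefore suffices to show that every tensor autoequivalence of $\cX^0$ is
isomorphic to the identity. This category is generated by $X_3$, its self-duality,
and a trivalent vertex $X_3^{\boxtimes3}\to\one$ (see \cite{MPS}). An autoequivalence
fixes $X_3$, and multiplies the evaluation and the vertex by scalars $x$ and $y$.
The theta graph has a nonzero value, so $y^2=x^3$. Rescaling $X_3$ by $y/x$ removes
both scalars. Hence $A^0\cong W_m$.

By Proposition \ref{wm}, $V$ is a direct sum of $W_m$ and further irreducible
$W_m$-modules. The latter have lowest weights at least $2$, so they are copies of
$J$ by Lemma \ref{onlyJ}. Suppose that $J$ occurs. Then $3m/4\in\Z$, so $4\mid m$.
The form is nondegenerate on the sum of the copies of $L_{2,2}$, so
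$FX_2\cong FY_2$ as before. By (\ref{hom}), $J$ occurs once. A simple current
extension $W_m\oplus J$ is unique \cite{DM1}, so $V\cong\widetilde W_m$.
\epf

We can now state the main result.

\begin{thm}\label{main}
Let $V$ be a simple, rational and $C_2$-cofinite vertex operator algebra of CFT type
with $\ct\le1$. Then exactly one of the following holds.
\begin{enumerate}
\item[(i)] $\ct<1$, and $V$ is one of the algebras of type $A$, $D$, $E_6$, $E_8$ in
Theorem \ref{less}.
\item[(ii)] $c<\ct=1$, and $V\cong V_{n,j}$ with $0<j<n$.
\item[(iii)] $c<\ct=1$, and $V\cong W_m$ with $m\ge1$ or $V\cong\widetilde W_m$ with
$4\mid m$.
\item[(iv)] $c=\ct=1$, and $V$ is strongly rational.
\end{enumerate}
All the algebras in (i)--(iii) satisfy the hypotheses.
\end{thm}

\pf If $\ct<1$, apply Theorem \ref{less}. Let $\ct=1$. If $V_1\ne0$, Lemma
\ref{lattice} gives (ii) when $j>0$ and (iv) when $j=0$. If $V_1=0$, then $V$ is
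self-dual. Either $c=1$, or Proposition \ref{flohr} gives (iii). The last statement
follows from Theorem \ref{less}, \cite{DM2} and Proposition \ref{wm}.
\epf

By \cite[Theorem 1.1]{X} (see also \cite{GR}, \cite{CGG}), an algebra in case (iv) is
$V_L$ or $V_L^+$ for a positive definite even lattice $L$ of rank one, or
$V_{\sqrt2\Z}^G$ with $G=A_4$, $S_4$ or $A_5$. So the list is explicit in all cases.

\begin{coro}
If $V$ is strongly rational with $\ct\le1$, then the subalgebra generated by the
Virasoro vector is simple. If $\ct=1$, then $c=1-6m$ for an integer $m\ge0$.
\end{coro}

\pf In $V_{n,j}$ we have $L(1)\alpha(-1)\one=-2j\one$, so the algebras in (ii) are not
self-dual. In case (i) the subalgebra is a minimal model. In cases (iii) and (iv)
we have $c=1-6m$, and $\bar V(c,0)$ is simple.
\epf

Self-duality cannot be dropped from the corollary. The algebra $V_{6,1}$ has
$\ct=1$, $c=0$ and $\omega\ne0$, so both conclusions fail for it.

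\end{document}
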